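\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\bar\eta}
\newcommand{\dip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Stationary distributions of the multi-type ASEP\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In equilibrium, the multi-type asymmetric simple exclusion process on $\Z$ with a continuum of labels splits into ``convoys'': infinite sets of particles with exactly the same label. We show that convoys do not occur on $\Z^d$, $d\geq3$, when the asymmetry lies along one axis, however weak the jumps in the other directions are. We prove a power-law bound on the probability that two labels are close. For every irreducible finite-range kernel in $d\geq3$, we also find the scaling limit of the multi-type stationary distribution. It is an explicit Gaussian process, mean-square differentiable in the label, whereas the one-dimensional limit (the stationary horizon) moves by jumps. For $d=2$ we do not decide whether convoys exist, but we show that on average a convoy has $O((\log L)^{1/4})$ members in a segment of length $L$ along the drift, compared with order $\sqrt L$ when $d=1$.
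\end{abstract}

\section{Introduction and main results}

We study exclusion processes on $\Z^d$ in which every site carries a label in $[0,1]$. Let $p:\Z^d\to[0,\infty)$ have finite support, with $p(0)=0$, and put
\[
s(z)=\frac{p(z)+p(-z)}2,\qquad a(z)=\frac{p(z)-p(-z)}2,\qquad m=\sum_z z\,p(z).
\]
We assume throughout that the support of $s$ generates $\Z^d$. A configuration is an element $W=(W_x, x\in\Z^d)$ of $[0,1]^{\Z^d}$. For each $x$ and $z$ a clock rings at rate $p(z)$. When it rings, the labels at $x$ and $x+z$ are exchanged if $W_x<W_{x+z}$.

For each $\rho$, the \emph{level set} $\eta^\rho_x=\ind(W_x\leq\rho)$ is an ordinary exclusion process with kernel $p$, for which the Bernoulli product measure $\nu_\rho$ is stationary. Taking $n$ levels together gives the $n$-type ASEP.

From now on $W$ has a distribution which is stationary, translation-invariant, and such that $\eta^\rho\sim\nu_\rho$ for every $\rho$. Such a distribution exists: the process is Feller on a compact space, and we may take a limit point of the time-averaged laws started from i.i.d.\ uniform labels. Uniqueness goes by the coupling method of \cite[Chapter VIII]{Lig}, but we do not need it. The \emph{convoy} of the origin is
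\[
\cC=\{x\in\Z^d: W_x=W_0\}.
\]

Suppose $d=1$, $p(-1)=1$ and $p(1)=q<1$. Martin \cite{Mar} constructed $W$ from queues in tandem, extending the case $q=0$ of \cite{FM,AAV}. He showed that
\[
\PP(W_0=W_1)=\frac{1-q}{6},
\]
and that $\cC$ is almost surely infinite. The expected size of $\cC\cap[0,L]$ is of order $\sqrt L$ \cite{AAV,Tian}. Thus the labels cluster as strongly as they can, even though each level set is a product measure.

Is this clustering a general consequence of the drift, or is it special to the line? For $d\geq2$ no queueing or matrix product description of $W$ is known. Our proofs use only the dynamics and the laws of the individual level sets.

\subsection{Absence of convoys}

Let $j$ be the dimension of the linear span of $\{z:a(z)\neq0\}$. If $j=0$ the dynamics are symmetric and i.i.d.\ labels are stationary. The main case is $j=1$, called \emph{uniaxial} in \cite{Mou}. It includes the usual driven lattice gas, in which each line parallel to $e_1$ carries a copy of the ASEP above, and neighbouring lines exchange labels at some rate $\gamma>0$.

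\begin{theorem}\label{thm:none}
Suppose $d\geq3$ and $1\leq j\leq (d+1)/3$. Then almost surely the labels $W_x$, $x\in\Z^d$, are all distinct. Moreover there is $K<\infty$ such that for all $x\neq0$ and $0<\eps\leq1/2$,
\[
\PP(|W_0-W_x|\leq\eps)\leq K\eps^{\kappa}\log(1/\eps),\qquad \kappa=\frac{d+2-3j}{d+j+2}.
\]
\end{theorem}

So the theorem covers every uniaxial kernel in every dimension $d\geq3$, with $\kappa=(d-1)/(d+3)$. In the driven lattice gas on $\Z^3$, the convoys present at $\gamma=0$ are destroyed by any $\gamma>0$. As $d\to\infty$ with $j$ fixed, $\kappa$ tends to $1$, the exponent for independent labels.

In two dimensions our argument misses the same conclusion by a power of a logarithm.

\begin{theorem}\label{thm:two}
Suppose $d=2$ and $a$ is supported on $\Z e_1$. There is $K<\infty$ such that for all $x\in\Z^2$ and $L\geq2$,
\[
\E\,\#\{n\in\Z: |n|\leq L,\ x+ne_1\in\cC\}\leq K(\log L)^{1/4}.
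\]
\end{theorem}

\subsection{The scaling limit}

For the nearest-neighbour ASEP on $\Z$, the fluctuations of nearby level sets converge jointly to the \emph{stationary horizon} \cite{BSS,ACH}. This process changes with the label only by jumps, and the jumps are the limits of convoys. Busani, Sepp\"al\"ainen and Sorensen \cite{BSS} conjectured the same limit for general kernels on $\Z$. We find the corresponding limit for $d\geq3$, with no restriction on the asymmetry.

Fix $\rho\in(0,1)$ and write $\chi=\rho(1-\rho)$. For $\lambda\in\R$ and a real Schwartz function $f$ on $\R^d$, put
\[
Y_N^\lambda(f)=N^{-d/2}\sum_x f(x/N)\Big(\eta_x^{\rho+\lambda/N}-\rho-\frac\lambda N\Big),
\]
and let $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$.

\begin{theorem}\label{thm:gauss}
Suppose $d\geq3$. As $N\to\infty$, the finite-dimensional distributions of $(Y^\lambda_N(f))_{\lambda,f}$ converge to those of the centred Gaussian process with
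\begin{equation}\label{cov}
\E\big[Y^\lambda(f)Y^\mu(g)\big]=\chi\int_{\R^d}\frac{D(k)}{D(k)+i(\lambda-\mu)\,m\cdot k}\,\hat f(k)\overline{\hat g(k)}\,\frac{dk}{(2\pi)^d}.
\end{equation}
Here $D$ is the positive definite quadratic form defined at \eqref{Ddef}, the bulk diffusivity of the one-type process at density $\rho$.
\end{theorem}

Each $Y^\lambda$ is a white noise. The particles with labels between two levels have fluctuation field $Y^\lambda-Y^\mu$, whose spectral density is
\[
\frac{2\chi\,(\lambda-\mu)^2(m\cdot k)^2}{D(k)^2+(\lambda-\mu)^2(m\cdot k)^2}.
\]
Since $|k|^{-2}$ is locally integrable for $d\geq3$, the map $\lambda\mapsto Y^\lambda(f)$ is differentiable in mean square. The derivative has spectral density $2\chi(m\cdot k)^2/D(k)^2$. When $m\neq0$ this is homogeneous of degree $-2$, as for the Gaussian free field. So nearby labels remain correlated over long distances, although the jumps have gone.

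In any dimension $\E\,\#(\cC\cap[-N,N]^d)=O(N^{d/2})$ (see Section \ref{sec:cor}), and the nearest-neighbour ASEP on $\Z$ attains this order. No kernel does so in three or more dimensions.

\begin{corollary}\label{cor:small}
For every kernel in $d\geq3$, $\E\,\#(\cC\cap[-N,N]^d)=o(N^{d/2})$.
\end{corollary}

\subsection{Related work}

Derrida, Janowsky, Lebowitz and Speer \cite{DJLS} discovered that two second-class particles in one dimension form a bound state. Levine, Mukamel and Sch\"utz \cite{LMS} studied the attraction between more general probe particles. Amir, Angel and Valk\'o \cite{AAV} introduced convoys through the speed process, whose existence for $q>0$ was proved in \cite{ACG}. This work is all one-dimensional.

For $d\geq2$, Bramson and Liggett \cite{BL} studied the stationary measures with one type. Singular structure factors in two-species driven lattice gases have been predicted from linearised Langevin equations, for example in \cite{KS}, and \eqref{cov} has the form that such a calculation suggests. We know of no earlier rigorous results on convoys, or on scaling limits of the multi-type stationary distribution, for $d\geq2$.

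Our tools for a single level are known. They are the $H_{-1}$ method of Kipnis and Varadhan \cite{KV}, the comparison with free particles used by Landim, Quastel, Salmhofer and Yau \cite{LQSY}, and the fluctuation--dissipation theorem of Landim and Yau \cite{LY} and Landim, Olla and Varadhan \cite{LOV}. Chang, Landim and Olla \cite{CLO} proved the Ornstein--Uhlenbeck limit for one level in $d\geq3$, and Section \ref{sec:gauss} follows their scheme for several levels at once. Moulard \cite{Mou} recently proved the one-level limit for uniaxial kernels in $d=2$.

\subsection{Plan of the paper}

Section \ref{sec:one} collects the estimates for a single level. In Section \ref{sec:structure} we compare two levels whose densities differ by $\eps$. A Fourier mode nearly orthogonal to the asymmetric directions is driven mostly by symmetric exchanges, and these are shared by the two levels. The difference of the levels therefore has small variance in such modes.

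In Section \ref{sec:pairs} we show that any excess of close pairs of second-class particles must spread in the symmetric directions, and so be visible in exactly those modes. Together these facts give Theorems \ref{thm:none} and \ref{thm:two}.

Section \ref{sec:gauss} proves Theorem \ref{thm:gauss} and Corollary \ref{cor:small}. Section \ref{sec:open} lists what is left open.

\section{Estimates for a single level}\label{sec:one}

Write $\cL$ for the generator of the one-type process and $\tau_x$ for translation by $x$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\nu_\rho)$. The symmetric part $S$ of $\cL$ generates the stirring process, which exchanges the contents of $x$ and $x+z$ at rate $s(z)$. Put
\[
\cD(u)=\langle u,-\cL u\rangle=\langle u,-Su\rangle,\qquad
\|H\|_{-1}^2=\sup_{u\text{ local}}\frac{\langle H,u\rangle^2}{\cD(u)}=\int_0^\infty\langle H,e^{tS}H\rangle\,dt .
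\]

Let $\be_x=\eta_x-\rho$ and $\be_A=\prod_{x\in A}\be_x$. The functions $\be_A$ are orthogonal, and we call $|A|$ the \emph{degree}. The semigroup $e^{tS}$ acts on $\be_A$ by stirring the set $A$, so it preserves degree.

Fourier transforms on $\Z^d$ are functions on $[-\pi,\pi]^d$, and integrals over this torus are normalised to have total mass $1$. Define
\[
\nabla_z\varphi(x)=\varphi(x+z)-\varphi(x),\qquad \Delta\varphi=\sum_zs(z)\nabla_z\varphi .
\]
The symbol of $\Delta$ is $-\psi(k)$, where $\psi(k)=\sum_zs(z)(1-\cos k\cdot z)\geq c|k|^2$. Constants $c,K$ may change from line to line. In Sections \ref{sec:structure} and \ref{sec:pairs} they depend only on $p$.

The first lemma is a standard form of the Kipnis--Varadhan bound.

\begin{lemma}\label{lem:KV}
Let $\eta(t)$ be stationary with law $\nu_\rho$. Let $H_t$ be a finite sum of terms $\sum_xc_t(x)\tau_xh$, with $h$ local and $t\mapsto c_t$ continuous in $\ell^1$. Then
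\[
\E\Big(\int_0^TH_t(\eta(t))\,dt\Big)^2\leq2\int_0^T\|H_t\|_{-1}^2\,dt .
\]
\end{lemma}

\begin{proof}
Put $u_t=\int_t^Te^{(t'-t)\cL}H_{t'}\,dt'$ and $I=\int_0^T\langle H_t,u_t\rangle dt$. The left side equals $2I$. Since $\partial_tu=-H-\cL u$, we have $\|u_0\|^2+2\int\cD(u_t)dt=2I$. Hence
\[
I^2\leq\int\|H_t\|_{-1}^2dt\int\cD(u_t)dt\leq I\int\|H_t\|^2_{-1}dt .\qedhere
\]
\end{proof}

Put $\ell(k)=1$ if $d\geq3$, and $\ell(k)=\log(10/|k|)$ if $d=2$.

\begin{lemma}\label{lem:quad}
Let $d\geq2$ and $z\neq0$. There is $K_z$ such that for all $\rho$ and all $c\in\ell^1(\Z^d)$,
\[
\Big\|\sum_xc(x)\be_x\be_{x+z}\Big\|_{-1}^2\leq K_z\int\ell(k)|\hat c(k)|^2dk .
\]
\end{lemma}

\begin{proof}
Since $S$ preserves degree, it is enough to test against
\[
u=\chi^{-1}\sum_{\{x,y\}}U(x,y)\be_x\be_y ,
\]
where $U$ is symmetric and finitely supported. The inner product is $\chi\sum_xc(x)U(x,x+z)$. The quantity $\cD(u)$ is the Dirichlet form of $U$ for two stirring particles.

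Extend $U$ to the diagonal by $U(x,x)=U(x,x+e_1)$. Every nearest-neighbour increment of $U$ on $\Z^d\times\Z^d$ is then either zero or the change under a transposition of two sites at distance at most $2$. Such a transposition is a product of boundedly many transpositions along bonds in the support of $s$. Choosing these products in a translation-invariant way, each stirring move is used a bounded number of times. So Cauchy--Schwarz gives
\[
\iint(|k'|^2+|k''|^2)\,|\hat U(k',k'')|^2dk'dk''\leq K\cD(u).
\]
Applying Cauchy--Schwarz again, now in Fourier variables,
\[
\Big|\sum_xc(x)U(x,x+z)\Big|^2\leq K\cD(u)\int|\hat c(k)|^2\int\frac{dk'}{|k'|^2+|k-k'|^2}\,dk ,
\]
with distances taken on the torus. The inner integral is at most $K\ell(k)$.
\end{proof}

For a local function $h$, let $\Pi_\rho h$ be its part of degree at least $2$ at density $\rho$, and put
\[
J_{\rho,h}(x)=\int_0^\infty\langle\Pi_\rho h,e^{tS}\tau_x\Pi_\rho h\rangle\,dt .
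\]

\begin{lemma}\label{lem:local}
If $d\geq3$, then $\rho\mapsto J_{\rho,h}$ is continuous from $(0,1)$ to $\ell^1(\Z^d)$. Also, for $c\in\ell^1$,
\[
\Big\|\sum_xc(x)\tau_x\Pi_\rho h\Big\|_{-1}^2=\sum_{x,y}c(x)c(y)J_{\rho,h}(y-x)\leq\|J_{\rho,h}\|_1\|c\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $G(A,B)$ be the expected time that the stirring process started from the set $A$ spends at $B$. Then $J_{\rho,h}(x)$ is a finite combination of terms $G(A,B+x)$ with $|A|=|B|\geq2$. The coefficients are polynomials in $\rho$.

The sum $\sum_xG(A,B+x)$ is at most the expected time for which two given particles are within distance $\operatorname{diam}B$ of each other. Their difference is an irreducible symmetric chain on $\Z^d\setminus\{0\}$, and its conductances dominate those of the $s$-walk with the origin removed. This chain is transient, so the sum is finite. The display follows from the definition of $J$ and Young's inequality.
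\end{proof}

Finally we record the action of $\cL$ on $\be(\varphi)=\sum_x\varphi(x)\be_x$, for rapidly decaying $\varphi$. Expanding
\[
\eta_x(1-\eta_{x+z})=\chi+(1-\rho)\be_x-\rho\be_{x+z}-\be_x\be_{x+z}
\]
gives
\begin{equation}\label{linear}
\cL\be(\varphi)=\be(Q_\rho\varphi)-B(\varphi),
\end{equation}
where
\[
Q_\rho=\Delta+(1-2\rho)\sum_za(z)\nabla_z,\qquad B(\varphi)=\sum_{x,z}a(z)\nabla_z\varphi(x)\,\be_x\be_{x+z}.
\]
The symmetric part of $p$ drops out of $B$, because the terms $(x,z)$ and $(x+z,-z)$ cancel.

\section{The structure factor of the second-class particles}\label{sec:structure}

In this section and the next, $d\geq2$ and $j\geq1$. After a change of basis of $\Z^d$ we may assume that $a$ is supported on $\Z^j\times\{0\}$. Put $r=d-j$. Write $x=(x_\parallel,x_\perp)$ and $k=(k_\parallel,k_\perp)$ for the splitting into $j$ and $r$ coordinates.

Fix $0\leq\rho<\rho'=\rho+\eps\leq1$ and let
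\[
\eta=\eta^\rho,\qquad \eta'=\eta^{\rho'},\qquad \sigma=\eta'-\eta .
\]
Thus $\sigma$ marks the second-class particles of a stationary two-type system. Put $\bar\sigma(\varphi)=\sum_x\varphi(x)(\sigma_x-\eps)$.

Both $\eta$ and $\eta'$ have product laws, so $\E|\bar\sigma(\varphi)|^2\leq\|\varphi\|_2^2$. Hence $\sigma$ has a spectral density $V$ with $0\leq V\leq1$:
\[
\E|\bar\sigma(\varphi)|^2=\int|\hat\varphi(k)|^2V(k)\,dk .
\]

\begin{proposition}\label{prop:V}
For almost every $k$ with $|k|\geq\eps$,
\[
V(k)\leq K\Big(\eps+\ell(k)\frac{|k_\parallel|^2}{|k|^2}\Big).
\]
\end{proposition}

\begin{proof}
Let $U$ be a small ball in the torus, at positive distance from $0$. Take a complex $\varphi$ whose transform is smooth and supported in $U$. (The lemmas above apply to real and imaginary parts.) Put $\varphi_t=e^{tQ_\rho}\varphi$, so that $|\hat\varphi_t|=e^{-t\psi}|\hat\varphi|$.

Run the coupled system in equilibrium. Apply Dynkin's formula and \eqref{linear} to both levels, with the same test function $\varphi_{T-t}$, and subtract. Using primes for quantities at level $\rho'$, we get
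\begin{multline*}
\bar\sigma(\varphi)(T)=\bar\sigma(\varphi_T)(0)+M_T+\int_0^T\big[B(\varphi_{T-t})-B'(\varphi_{T-t})\big](t)\,dt\\
+\int_0^T\be'\big((Q_{\rho'}-Q_\rho)\varphi_{T-t}\big)(t)\,dt ,
\end{multline*}
where $M$ is a martingale. The first term tends to $0$ in $L^2$ as $T\to\infty$. We bound the other three uniformly in $T$.

A ring of the clock $(x,z)$ changes $\bar\sigma(\varphi)$ by at most $|\nabla_z\varphi(x)|$. It has no effect unless $\sigma_x=1$ or $\sigma_{x+z}=1$. Therefore
\[
\E|M_T|^2\leq2\eps\int_0^\infty\sum_{x,z}p(z)|\nabla_z\varphi_t(x)|^2dt=2\eps\|\varphi\|_2^2 .
\]

If $a(z)\neq0$, the symbol of $\nabla_z$ has modulus at most $K|k_\parallel|$. Each level is by itself a stationary one-type process. So Lemmas \ref{lem:KV} and \ref{lem:quad} bound the second moment of each of the integrals of $B$ and $B'$ by
\[
K\int_0^\infty\!\!\int\ell(k)|k_\parallel|^2e^{-2t\psi(k)}|\hat\varphi(k)|^2dk\,dt\leq K\|\varphi\|_2^2\,\sup_{k\in U}\ell(k)\frac{|k_\parallel|^2}{|k|^2}.
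\]

The symbol of $Q_{\rho'}-Q_\rho$ has modulus at most $K\eps|k_\parallel|$. By Minkowski's inequality, the last integral has $L^2$ norm at most $K\eps\|\varphi\|_2\sup_U|k_\parallel|/\inf_U\psi$.

These bounds hold for every $\hat\varphi$ supported in $U$. Shrinking $U$ through a countable family of balls, we find that for almost every $k$,
\[
V(k)\leq K\Big(\eps+\ell(k)\frac{|k_\parallel|^2}{|k|^2}+\eps^2\frac{|k_\parallel|^2}{|k|^4}\Big).
\]
When $|k|\geq\eps$ the third term is at most a constant times the second.
\end{proof}

\section{Pairs of second-class particles}\label{sec:pairs}

Let $g(x)=\E[\sigma_0\sigma_x]$. We wish to show that $g(x)$ is much smaller than $\eps$ for $x\neq0$.

\subsection{The stationarity equation}

\begin{lemma}\label{lem:pair}
For every even summable $\Phi:\Z^d\to\R$,
\begin{multline}\label{paireq}
\sum_{x\neq0}g(x)\Delta\Phi(x)=\sum_zs(z)g(z)\big[\Phi(0)-\Phi(z)\big]\\
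-\sum_{x\neq0}\sum_za(z)\,\E\big[\sigma_0\sigma_x(1-\eta_z-\eta'_z)\big]\big[\Phi(x-z)-\Phi(x)\big].
\end{multline}
\end{lemma}

\begin{proof}
Exchanges between two second-class particles do not change $\sigma$. Ignoring these, a second-class particle at $0$ moves to $z$ at rate
\[
c_z=p(z)(1-\eta'_z)+p(-z)\eta_z=s(z)-s(z)\sigma_z+a(z)(1-\eta_z-\eta'_z).
\]

The generator applied to $\sigma_0\sigma_x$ has mean zero. Multiply by $\Phi(x)$, sum over $x\neq0$, and translate each term so that the moving particle starts at the origin. Since $\Phi$ is even, the two particles of the pair contribute equally. We obtain
\[
\sum_{x\neq0}\sum_z\E[\sigma_0\sigma_xc_z]\big[\Phi(x-z)-\Phi(x)\big]=0 .
\]

Now insert the three terms of $c_z$. The term $s(z)$ gives the left side of \eqref{paireq}, and the term in $a(z)$ gives the last sum. For the term $s(z)\sigma_z$, the summands with $x\neq z$ cancel under $(x,z)\mapsto(x-z,-z)$, by translation invariance. Those with $x=z$ give the first sum on the right.
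\end{proof}

The last sum in \eqref{paireq} contains three-point functions which we cannot compute. However, each is bounded by $g(x)$, and is multiplied by an increment of $\Phi$ in a parallel direction. We therefore choose $\Phi$ to vary slowly in those directions. For $L\geq2$ let
\[
\Theta_L(y)=\ind(y_\perp=0)\prod_{i=1}^j\frac1{\cosh(y_i/L)} .
\]

\begin{proposition}\label{prop:main}
Suppose $r\geq2$, or $j=r=1$. For all $x\in\Z^d$ and $L\geq2$,
\[
\sum_{y\neq0}\Theta_L(y-x)g(y)\leq K\big(L^j\eps^2+\eps L^{-r/2}+E_L\big),
\]
where $E_L=L^{-1-r/2}\log L$ if $r\geq2$, and $E_L=L^{-1}\sqrt{\log L}$ if $j=r=1$.
\end{proposition}

\begin{proof}
By Poisson summation,
\[
\sum_n\frac{e^{-in\theta}}{\cosh(n/L)}=\sum_{l\in\Z}\frac{\pi L}{\cosh(\pi L(\theta+2\pi l)/2)} .
\]
Hence $0\leq\hat\Theta_L(k)\leq KL^je^{-cL|k_\parallel|}$. Define
\[
\Phi_0=2\Theta_L+\Theta_L(\cdot-x)+\Theta_L(\cdot+x),\qquad \Phi_t=e^{t\Delta}\Phi_0 .
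\]
Each $\Phi_t$ is non-negative and even, and has the following two properties.
\begin{itemize}
\item[(i)] Its transform $e^{-t\psi}(2+2\cos k\cdot x)\hat\Theta_L$ is non-negative. So $\Phi_t(0)\geq\Phi_t(z)$ for all $z$.
\item[(ii)] If $z_\perp=0$, then $\Phi_t(y+z)\leq e^{|z|_1/L}\Phi_t(y)$ for all $y$. This holds for $\Theta_L$, and is preserved by averaging over translates.
\end{itemize}

Put $u(t)=\sum_{y\neq0}g(y)\Phi_t(y)$. Then $u'(t)$ is the left side of \eqref{paireq} with $\Phi=\Phi_t$. By (i), the first sum on the right is non-negative. By (ii), the second has modulus at most $Ku(t)/L$. So $u'\geq-Ku/L$, and hence $u(0)\leq e^Ku(L)$.

The sum we wish to bound is at most $u(0)$. Also
\begin{align*}
u(L)\leq\sum_yg(y)\Phi_L(y)&=\eps^2\hat\Phi_L(0)+\int\hat\Phi_L(k)V(k)\,dk\\
&\leq KL^j\eps^2+K\int L^je^{-cL|k_\parallel|}e^{-cL|k_\perp|^2}V(k)\,dk .
\end{align*}

On $\{|k|<\eps\}$ we use $V\leq1$, which contributes at most $KL^j\eps^d\leq KL^j\eps^2$. Elsewhere Proposition \ref{prop:V} gives
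\[
V(k)\leq K\eps+\min\big(1,K\ell(k)|k_\parallel|^2/|k|^2\big).
\]
The term $K\eps$ contributes at most $K\eps L^{-r/2}$. Integrate the other term against $e^{-cL|k_\perp|^2}dk_\perp$. The result is at most a constant times
\[
\begin{cases}
|k_\parallel|^2L^{1-r/2}&\text{if }r\geq3,\\
|k_\parallel|^2\log(10/|k_\parallel|)&\text{if }r=2,\\
|k_\parallel|\sqrt{\log(10/|k_\parallel|)}&\text{if }j=r=1.
\end{cases}
\]
(We use the case $r=2$ with $j=1$. For larger $j$, replace $10$ by $10\sqrt j$.) In the last case we used $\ell(k)\leq\log(10/|k_\parallel|)$ and $\int_\R\min(1,A^2/t^2)\,dt=4A$. Integrating against $L^je^{-cL|k_\parallel|}dk_\parallel$ gives at most $KE_L$ in each case.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:none} and Theorem \ref{thm:two}}

For $\eps\leq1$ there is a family of at most $K/\eps$ intervals $(\rho,\rho+\eps]\subset(0,1]$ such that any two points of $(0,1]$ within distance $\eps/2$ lie in a common interval. Proposition \ref{prop:main} is uniform in $\rho$. Summing over the family,
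\begin{equation}\label{summed}
\sum_{y\neq0}\Theta_L(y-x)\,\PP\big(|W_0-W_y|\leq\eps/2\big)\leq K\big(L^j\eps+L^{-r/2}+E_L/\eps\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:none}]
The hypotheses give $r\geq2$ and $\kappa>0$. We may assume that $\eps$ is small. In \eqref{summed}, keep only the term $y=x$ and take $L=\eps^{-4/(d+j+2)}$. Then
\[
L^j\eps=L^{-1-r/2}/\eps=\eps^\kappa .
\]
Since $L\leq1/\eps$, we also have $L^{-r/2}\leq\eps^\kappa$. This proves the bound. Letting $\eps\to0$ gives $\PP(W_0=W_x)=0$, and there are only countably many pairs of sites.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
If $a=0$, the proofs above apply unchanged with $j=1$, so we may use the case $j=r=1$. Take $\eps=(\log L)^{1/4}/L$ in \eqref{summed}. The right side is at most $K(\log L)^{1/4}$, and $\Theta_L(ne_1)\geq1/\cosh1$ for $|n|\leq L$. The origin itself adds at most $1$ to the count.
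\end{proof}

\section{The Gaussian limit}\label{sec:gauss}

Now let $d\geq3$, with $p$ arbitrary and $\rho\in(0,1)$ fixed. Constants may depend on $\rho$ and on the test functions. We prove Theorem \ref{thm:gauss} in a slightly stronger form: each parameter $\lambda$ may be replaced by a sequence $\lambda_N\to\lambda$, and the covariances also converge.

\subsection{Correctors}

For local functions put $\dip hu=\sum_x\operatorname{Cov}_{\nu_\rho}(h,\tau_xu)$, and
\[
\cE(u)=\dip u{-Su}=\dip u{-\cL u},\qquad \tn h^2=\sum_xJ_{\rho,h}(x).
\]
The seminorm $\tn h$ depends only on $\Pi_\rho h$, and is finite by Lemma \ref{lem:local}. It is the $H_{-1}$ norm for the inner product $\dip\cdot\cdot$, so that
\begin{equation}\label{dual}
|\dip uh|\leq\cE(u)^{1/2}\tn h\qquad\text{whenever }u=\Pi_\rho u .
\end{equation}

We use the fluctuation--dissipation theorem in the following form. It is due to \cite{LY} for nearest-neighbour kernels and to \cite{LOV} for finite range; see also \cite[Chapter 7]{KLO}.

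\begin{theorem}\label{thm:FDT}
Let $d\geq3$ and let $w=\Pi_\rho w$ be local. For every $\delta>0$ there is a local $u=\Pi_\rho u$ with $\tn{w-\cL u}\leq\delta$.
\end{theorem}

Apply this to the components of the vector
\[
w=-\sum_za(z)\,z\,\be_0\be_z ,
\]
and call the resulting vector $u=u^\delta=(u_1,\dots,u_d)$. By \eqref{dual}, $\cE(h)^{1/2}\leq\tn{\cL h}$ whenever $h=\Pi_\rho h$. So the $u^\delta$ are Cauchy for $\cE^{1/2}$ as $\delta\to0$, and we may define
\begin{equation}\label{Ddef}
D(\theta)=\frac12\sum_zs(z)(\theta\cdot z)^2+\frac1\chi\lim_{\delta\to0}\cE(\theta\cdot u^\delta),\qquad\theta\in\R^d .
\end{equation}
This form is positive definite.

Two approximations to $D$ will appear. Write $\sum_yb_i(y)\be_y$ for the degree-one part of $\cL u_i$. Since $\cL u_i$ has mean zero at every density, $\sum_yb_i(y)=0$. Let $\eta^{0,z}$ be $\eta$ with the values at $0$ and $z$ exchanged, and put
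\[
\xi_z(\eta)=z-\sum_y\big[\tau_yu(\eta^{0,z})-\tau_yu(\eta)\big].
\]
Define the quadratic forms
\begin{align*}
D^\delta(\theta)&=\frac12\sum_zs(z)(\theta\cdot z)^2+\sum_{i,y}\theta_i\,b_i(y)\,\theta\cdot y,\\
\Gamma^\delta(\theta)&=\sum_zp(z)\,\E_{\nu_\rho}\big[\eta_0(1-\eta_z)(\theta\cdot\xi_z)^2\big].
\end{align*}

\begin{lemma}\label{lem:forms}
As $\delta\to0$, $D^\delta\to D$ and $\Gamma^\delta\to2\chi D$.
\end{lemma}

\begin{proof}
We have $\chi b_i(y)=\langle\cL^*\be_y,u_i\rangle$, where $\cL^*$ has kernel $p(-\cdot)$. Summing by parts,
\[
\chi\sum_yb_i(y)\,\theta\cdot y=\sum_zp(-z)(\theta\cdot z)\dip{\eta_0(1-\eta_z)}{u_i}=-\dip{\theta\cdot w}{u_i}.
\]
Here we used that $u_i$ has no part of degree one, and that the contributions of $s(z)$ and $s(-z)$ cancel. By \eqref{dual},
\[
-\dip{\theta\cdot w}{\theta\cdot u}=\cE(\theta\cdot u)+O(\delta),
\]
which gives the first limit.

For the second, the change of variables $\eta\mapsto\eta^{0,z}$ shows that the expectation in $\Gamma^\delta$ is even in $z$. So we may replace $p$ by $s$. On expanding the square, the cross term is a multiple of $\dip{\eta_z-\eta_0}{\theta\cdot u}=0$. This leaves
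\[
\Gamma^\delta(\theta)=\chi\sum_zs(z)(\theta\cdot z)^2+2\cE(\theta\cdot u).\qedhere
\]
\end{proof}

\subsection{Martingale representation of one level}

Fix $T$, $\delta$, a Schwartz function $f$ and a sequence $\lambda_N\to\lambda$. Put $\rho_N=\rho+\lambda_N/N$ and $\Pi_N=\Pi_{\rho_N}$.

Run $W$ in equilibrium. For $t\in[-T,0]$, let $\eta(t)$ be its level set at density $\rho_N$ and time $N^2t$. We work in the frame moving with velocity $v=(1-2\rho)m$, which does not depend on $\lambda$. For a local function $h$, and a function $G(t,x)$ that is smooth and uniformly Schwartz in $x$, put
\[
X_t(G,h)=N^{-d/2}\sum_xG\Big(t,\frac xN-Ntv\Big)\big(\tau_xh(\eta(t))-\E_{\nu_{\rho_N}}h\big).
\]
Write $X_t(G)=X_t(G,\eta_0)$. These variables are bounded in $L^2$. Lemmas \ref{lem:KV} and \ref{lem:local}, with dominated convergence, give
\begin{equation}\label{BG}
\limsup_{N\to\infty}\E\Big(N\int_{-T}^0X_t(G,\Pi_Nh)\,dt\Big)^2\leq2\tn h^2\int_{-T}^0\|G(t)\|_2^2\,dt .
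\end{equation}

Call a process \emph{negligible} if its integral over $[-T,0]$ tends to $0$ in $L^2$. By the same two lemmas, $N^{-d/2}\sum_xc^N_t(x)\tau_x\Pi_Nh$ is negligible whenever $\|c^N_t\|_2^2=O(N^d)$.

Write $D(\nabla)$ for the second-order operator with symbol $-D(k)$. Define $F$ by
\begin{equation}\label{Fdef}
\hat F(t,k)=\hat f(k)\exp\big(t\,[D(k)+2i\lambda\,m\cdot k]\big),\qquad t\leq0 .
\end{equation}
Thus $F(0)=f$ and $\partial_tF-2\lambda m\cdot\nabla F+D(\nabla)F=0$. Consider the corrected field
\[
Z_t=X_t(F)-\frac1N\sum_iX_t(\partial_iF,u_i),
\]
which differs from $X_t(F)$ by $O(1/N)$ in $L^2$. Its drift is $(\partial_t+N^2\cL)Z_t$. Up to negligible terms, the drift has the following parts.
\begin{itemize}
\item[(a)] Consider the term $Q_{\rho_N}$ in \eqref{linear}, together with the time derivative of $X_t(F)$. Note that $N[(1-2\rho_N)m-v]\to-2\lambda m$ and $\sum_za(z)(z\cdot\nabla)^2=0$. So Taylor expansion gives
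\[
X_t\Big(\partial_tF-2\lambda m\cdot\nabla F+\frac12\sum_zs(z)(z\cdot\nabla)^2F\Big).
\]
\item[(b)] The term $B$ in \eqref{linear} gives $N\sum_iX_t(\partial_iF,\Pi_Nw_i)$. The Taylor remainder has degree two and coefficients of order one, so it is negligible.
\item[(c)] The generator acting on the corrector gives $-N\sum_iX_t(\partial_iF,\cL u_i)$. At density $\rho_N$, the degree-one coefficients of $\cL u_i$ sum to zero and converge to the $b_i(y)$. After summation by parts we get
\[
-N\sum_iX_t(\partial_iF,\Pi_N\cL u_i)+X_t\Big(\sum_{i,y}b_i(y)\,y\cdot\nabla\partial_iF\Big).
\]
\item[(d)] The time derivative of the corrector is $\sum_iX_t(v\cdot\nabla\partial_iF,u_i)+O(1/N)$. This is negligible, because the degree-one coefficients of $u_i$ at density $\rho_N$ tend to zero.
\end{itemize}

Adding these and using the equation for $F$, the drift is
\[
X_t\big((D^\delta-D)(\nabla)F\big)+N\sum_iX_t\big(\partial_iF,\Pi_N(w_i-\cL u_i)\big),
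\]
up to negligible terms. By \eqref{BG} and Lemma \ref{lem:forms} we conclude that
\begin{equation}\label{rep}
Y_N^{\lambda_N}(f)=X_{-T}(F)+M_N+R_N,\qquad\lim_{\delta\to0}\limsup_{N\to\infty}\E R_N^2=0 .
\end{equation}
Here $M_N$ is the increment over $[-T,0]$ of the Dynkin martingale of $Z$. Moreover
\begin{equation}\label{past}
\lim_{T\to\infty}\lim_{N\to\infty}\E X_{-T}(F)^2=\lim_{T\to\infty}\chi\|F(-T)\|_2^2=0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:gauss}}

Take finitely many pairs $(\lambda^l,f^l)$. Write $\eta^l$, $F^l$ and $M^l_N$ for the corresponding objects, all built with the same corrector $u$. The $M^l_N$ come from martingales in the filtration of $W$.

When the clock $(x,z)$ rings, the $l$th martingale jumps by
\[
N^{-d/2-1}\,\eta^l_x(1-\eta^l_{x+z})\Big[\nabla F^l\Big(t,\frac xN-Ntv\Big)\cdot\tau_x\xi_z(\eta^l)+O(1/N)\Big].
\]
The error decays rapidly in the macroscopic space variable. In particular the jumps tend to zero uniformly. The clock has rate $N^2p(z)$, so the predictable covariations are time integrals of spatial averages of local functions.

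The levels are ordered and their densities differ by $O(1/N)$. So on any fixed finite set of sites they all agree with probability $1-O(1/N)$. In the covariations we may therefore replace every $\eta^l$ by $\eta^1$, with an error that tends to $0$ in $L^1$. This is the only information about the joint law that we need.

Since $\eta^1$ has a product law, the spatial averages converge in $L^2$ to their means. Hence the covariation of the $l$th and $n$th martingales up to time $t$ converges in $L^1$ to
\[
\int_{-T}^t\int_{\R^d}\Gamma^\delta(\nabla F^l,\nabla F^n)\,dx\,dt',
\]
where $\Gamma^\delta(\cdot,\cdot)$ is the associated bilinear form. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the $M_N^l$ converge jointly to a centred Gaussian vector. Its covariance matrix is given by this expression at $t=0$, and the covariances of the $M_N^l$ converge to it.

Now let $\delta\to0$ and then $T\to\infty$, using \eqref{rep}, \eqref{past} and Lemma \ref{lem:forms}. The variables $Y_N^{\lambda^l_N}(f^l)$ converge, together with their covariances, to a centred Gaussian vector. By \eqref{Fdef}, its covariance is
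\[
2\chi\int_0^\infty\!\!\int_{\R^d}D(k)\,e^{-2t[D(k)+i(\lambda^l-\lambda^n)m\cdot k]}\,\hat f^l(k)\overline{\hat f^n(k)}\,\frac{dk}{(2\pi)^d}\,dt .
\]
Integrating over $t$ gives \eqref{cov}. \qed

\subsection{Proof of Corollary \ref{cor:small}}\label{sec:cor}

Take a Schwartz function $f\geq0$ with $f\geq1$ on $[-2,2]^d$. Fix $\alpha>0$ and put $\eps=\alpha N^{-d/2}$. Let
\[
A_\rho=\sum_xf(x/N)\,\ind(\rho<W_x\leq\rho+\eps).
\]
Two equal labels lie in $(\rho,\rho+\eps]$ for a set of $\rho$ of length $\eps$. Hence
\[
N^d\,\E\,\#(\cC\cap[-N,N]^d)\leq\sum_{x,y}f(x/N)f(y/N)\PP(W_x=W_y)\leq\frac1\eps\int_{-\eps}^1\E A_\rho^2\,d\rho .
\]
Since $\E A_\rho\leq K\eps N^d$, this gives
\[
N^{-d/2}\,\E\,\#(\cC\cap[-N,N]^d)\leq K\alpha+\frac1\alpha\int_{-\eps}^1N^{-d}\operatorname{Var}(A_\rho)\,d\rho .
\]
The integrand is bounded, because $A_\rho$ is a difference of linear statistics of two product measures. This proves the bound $O(N^{d/2})$ in every dimension.

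For $d\geq3$ and $\rho\in(0,1)$, the integrand is the variance of $Y_N^{\lambda_N}(f)-Y_N^0(f)$, with $\lambda_N=N\eps\to0$. By the convergence of covariances proved above, it tends to $0$. Apply dominated convergence, and then let $\alpha\to0$. \qed

\section{Remaining cases}\label{sec:open}

We have not proved that convoys are absent in the plane. Proposition \ref{prop:V} bounds the quadratic terms of the two levels separately. For $d=2$ each of them produces a logarithmic divergence of the diffusivity \cite{LQSY,Yau,Mou}, so a proof along these lines would have to use cancellation between the two. We conjecture that there are no convoys when $d=2$.

For kernels with $3j>d+1$, such as the totally asymmetric process on $\Z^3$ with jumps $e_1$, $e_2$ and $e_3$, we have Theorem \ref{thm:gauss} and Corollary \ref{cor:small}, but not the distinctness of the labels.

Finally, we do not expect $\kappa$ to be optimal. The differentiability of the limit in Theorem \ref{thm:gauss} suggests that $\PP(|W_0-W_x|\leq\eps)$ is of order $\eps$ for every kernel in $d\geq3$.

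\begin{thebibliography}{99}

\bibitem{ACG} A.~Aggarwal, I.~Corwin and P.~Ghosal. The ASEP speed process. arXiv:2204.05395.

\bibitem{ACH} A.~Aggarwal, I.~Corwin and M.~Hegde. Scaling limit of the colored ASEP and stochastic six-vertex models. arXiv:2403.01341.

\bibitem{AAV} G.~Amir, O.~Angel and B.~Valk\'o. The TASEP speed process. \emph{Ann. Probab.} 39 (2011), 1205--1242.

\bibitem{BL} M.~Bramson and T.~M.~Liggett. Exclusion processes in higher dimensions: stationary measures and convergence. \emph{Ann. Probab.} 33 (2005), 2255--2313.

\bibitem{BSS} O.~Busani, T.~Sepp\"al\"ainen and E.~Sorensen. Scaling limit of the TASEP speed process. arXiv:2211.04651.

\bibitem{CLO} C.-C.~Chang, C.~Landim and S.~Olla. Equilibrium fluctuations of asymmetric simple exclusion processes in dimension $d\geq3$. \emph{Probab. Theory Related Fields} 119 (2001), 381--409.

\bibitem{DJLS} B.~Derrida, S.~A.~Janowsky, J.~L.~Lebowitz and E.~R.~Speer. Exact solution of the totally asymmetric simple exclusion process: shock profiles. \emph{J. Stat. Phys.} 73 (1993), 813--842.

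\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FM} P.~A.~Ferrari and J.~B.~Martin. Stationary distributions of multi-type totally asymmetric exclusion processes. \emph{Ann. Probab.} 35 (2007), 807--832.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla. \emph{Fluctuations in Markov Processes}. Springer, 2012.

\bibitem{KS} G.~Korniss and B.~Schmittmann. Structure factors and their distributions in driven two-species models. arXiv:cond-mat/9712110.

\bibitem{LOV} C.~Landim, S.~Olla and S.~R.~S.~Varadhan. On viscosity and fluctuation-dissipation in exclusion processes. \emph{J. Stat. Phys.} 115 (2004), 323--363.

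\bibitem{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer and H.-T.~Yau. Superdiffusivity of asymmetric exclusion process in dimensions one and two. \emph{Comm. Math. Phys.} 244 (2004), 455--481.

\bibitem{LY} C.~Landim and H.-T.~Yau. Fluctuation-dissipation equation of asymmetric simple exclusion processes. \emph{Probab. Theory Related Fields} 108 (1997), 321--356.

\bibitem{LMS} E.~Levine, D.~Mukamel and G.~M.~Sch\"utz. Long-range attraction between probe particles mediated by a driven fluid. arXiv:cond-mat/0412130.

\bibitem{Lig} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Mar} J.~B.~Martin. Stationary distributions of the multi-type ASEP. \emph{Electron. J. Probab.} 25 (2020). arXiv:1810.10650.

\bibitem{Mou} Q.~Moulard. Superdiffusive invariance principle for the two-dimensional asymmetric simple exclusion process. arXiv:2610.18847.

\bibitem{Tian} Y.~Tian. On the convoy of the ASEP speed process. arXiv:2512.19897.

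\bibitem{Yau} H.-T.~Yau. $(\log t)^{2/3}$ law of the two dimensional asymmetric simple exclusion process. \emph{Ann. of Math.} 159 (2004), 377--405.

\end{thebibliography}

\end{document}
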